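\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\scrG}{\mathcal{G}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of quasi-isometric rigidity\\[2mm] for graphs of virtually free groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Let $G$ be one-ended and hyperbolic relative to virtually abelian subgroups, and suppose that the vertex groups of its JSJ decomposition over two-ended subgroups are virtually free and not quadratically hanging. Shepherd and Woodhouse proved that every group quasi-isometric to $G$ is abstractly commensurable to $G$. We give a short proof. One lemma, based on the omnipotence of free groups, removes torsion and makes the two graphs of groups homogeneous. A common finite cover then comes from a counting argument and K\H{o}nig's theorem on regular bipartite graphs. The proof needs no special cube complexes, Dehn filling theorems, Haar measure or system of gluing equations.
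\end{abstract}

\tableofcontents

\section{Introduction}

The following special case shows what kind of group this paper is about.

\begin{thm}[Shepherd--Woodhouse \cite{SW}]\label{thm:sample}
Let $m,n\geq2$, and let $w_1\in\mathbb{F}_m$ and $w_2\in\mathbb{F}_n$ be cyclically reduced words that are not proper powers. Suppose each contains every reduced word of length three in its own alphabet. Then every finitely generated group quasi-isometric to
\[
\langle \mathbb{F}_m,\mathbb{F}_n\mid w_1=w_2\rangle
\]
is abstractly commensurable to it.
\end{thm}

Two groups are \emph{abstractly commensurable} if they have isomorphic subgroups of finite index. Finitely generated groups with this property are quasi-isometric, and a basic question in Gromov's programme is when the converse holds. It holds for free groups and for abelian groups \cite{DK}. For graphs of free groups with cyclic edge groups it can fail, as amalgams of surfaces show \cite{Stark}.

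\subsection{The main theorem}

Theorem \ref{thm:sample} is an instance of the following result (see \cite[Section 2.6]{SW}), which we reprove in full.

\begin{thm}[{Shepherd--Woodhouse \cite[Theorem 1.3]{SW}}]\label{thm:main}
Suppose that $G$ is one-ended and hyperbolic relative to virtually abelian subgroups. Suppose also that, in a JSJ decomposition of $G$ over two-ended subgroups, every vertex group is virtually free and none is quadratically hanging. Then every finitely generated group $G'$ quasi-isometric to $G$ is abstractly commensurable to $G$.
\end{thm}

The only earlier proof we know is the original one. To reach suitable finite-index subgroups, it shows that $G$ is virtually torsion-free, subgroup separable and virtually special, and it applies the Malnormal Special Quotient Theorem in both its hyperbolic and relatively hyperbolic forms. (The authors note that explicit covers could replace the second application.) It then builds common covers of the vertex spaces using Haar measure, following Woodhouse \cite{Woodhouse}. Finally it assembles these covers by solving a global system of gluing equations, whose coefficients involve lengths, cylinder numbers and two kinds of density.

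Here the first stage is replaced by Lemma \ref{lem:tidy}, the second by the count in Lemma \ref{lem:charts}, and the third by the observation that a certain bipartite graph is regular. Beyond standard facts we quote three theorems, all of which precede \cite{SW} and are also used there. They are the quasi-isometry invariance of JSJ decompositions, the existence of rigid trees for line patterns, and the omnipotence of free groups. No result of \cite{SW} and no version of Leighton's theorem \cite{Leighton} is assumed.

Several ideas are borrowed. From \cite{SW} we take the action of the quasi-isometry group on a forest with fins, the colouring of fins by orbits, the aim of spreading fins evenly in a common cover, and the use of omnipotence to unwrap them. Lemmas \ref{lem:stretch} and \ref{lem:frequency} reprove the invariance of the stretch ratios of Cashen and Martin \cite{CashenMartin} and of the cylinder ratios of \cite{SW}. Stretch ratios also appear in Taam and Touikan's analogous theorem for graphs of surface groups \cite{TT}. Mapping onto a graph of finite groups is a classical device, used for example by Hempel \cite{Hempel}. Our count is a variant of Shepherd's groupoid proof of Leighton's theorem \cite{Shepherd}, and building common covers from matchings goes back to Angluin and Gardiner \cite{AG}. Our contribution is to normalise both groups \emph{before} comparing them, so that the gluing problem has no weights left in it.

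\subsection{Summary of the proof}

Both groups act on the same tree of cylinders. After removing torsion, each is the fundamental group of a space made of finite graphs, annuli attached to these graphs, and \emph{hubs}. A hub is a circle or a torus, and the free ends of the annuli, called \emph{fins}, are glued to the hubs. Oriented fins are coloured by their orbits under the quasi-isometry group.

We pass to finite covers in which the shortest fin has the same length at every hub, and every torus carries the same number of fins. Quasi-isometries preserve ratios of lengths and proportions of colours at a hub. So in these covers the colour of a fin determines its length, and also the number of fins of each colour at its hub.

Now delete the hubs. The remaining spaces have a common finite cover in which all pairs of fins of a given colour are covered equally often. Given one hub from each side, regard their fins as vertices, and the fins upstairs as edges between them. This bipartite graph is regular, so it is a union of perfect matchings. Attaching one new hub for each matching completes the common cover.

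\subsection{Outline of the paper}

Section \ref{sec:prelim} states the results we quote. Section \ref{sec:torsion} constructs finite-index subgroups, and Section \ref{sec:leighton} constructs common covers of graphs with fins. Section \ref{sec:spaces} builds and normalises the two spaces, and Section \ref{sec:cover} finishes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

For a group $H$ acting on a tree, $H_x$ denotes the stabiliser of a vertex or edge $x$. The set of edges at a vertex $x$ is $\lk(x)$. A statement holds for \emph{sufficiently divisible} $k$ if it holds for all positive multiples of some positive integer.

\subsection{Quasi-isometries}\label{sec:qi}

We write $\approx$ for maps at bounded distance and $\sim$ for sets at finite Hausdorff distance. If $A$ and $B$ are subgroups of a finitely generated group, then $A\cap B$ is at finite Hausdorff distance from the intersection of the $r$-neighbourhoods of $A$ and $B$, for every $r$ \cite[Lemma 2.2]{MSW}. In particular, $A\sim B$ if and only if $A$ and $B$ are \emph{commensurable}, meaning that $A\cap B$ has finite index in both.

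Suppose a quasi-isometry $\Phi$ between groups satisfies $\Phi(A)\sim B$ for subgroups $A$ and $B$, with $A$ finitely generated. Then $B$ is finitely generated, and $\Phi|_A$ is at bounded distance from a quasi-isometry $A\to B$. Being virtually free, and being virtually $\Z^n$, are quasi-isometry invariants \cite{DK}.

\subsection{JSJ decompositions and trees of cylinders}

We follow \cite{GLcyl,GL}. Let $H$ be finitely presented and one-ended, and take a JSJ tree for $H$ over two-ended subgroups. The edges whose stabilisers lie in one commensurability class form a subtree, called a \emph{cylinder}. Its stabiliser is the commensurator of any of those edge stabilisers. Let $V_1$ be the set of cylinders, and $V_0$ the set of vertices lying in at least two cylinders. The \emph{tree of cylinders} has vertex set $V_0\sqcup V_1$ and edges given by incidence. The group $H$ acts on it with finite quotient.

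A vertex $u\in V_0$ is \emph{quadratically hanging} (QH) if $H_u$ maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold, taking the incident edge groups into boundary subgroups. As in \cite{SW}, this includes pairs of pants. Otherwise we call $u$ \emph{rigid}. If $u$ is rigid and $H_u$ is virtually free, then $H_u$ does not split over a finite or two-ended subgroup relative to its incident edge groups, by one-endedness and \cite[Theorem 6.2]{GL}.

From now on $G$ and $G'$ are as in Theorem \ref{thm:main}. The group $G$ is finitely presented, and we write $T$ for its tree of cylinders.

\begin{lem}\label{lem:structure}
The action of $G$ on $T$ has the following properties.
\begin{enumerate}
\item Edge stabilisers are two-ended. Those at a vertex of $V_1$ are pairwise commensurable, and those at a vertex of $V_0$ are pairwise incommensurable.
\item Each $u\in V_0$ is rigid, and $G_u$ is virtually free of finite rank at least two.
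\item For each $v\in V_1$, the group $G_v$ is virtually $\Z$ or virtually $\Z^2$.
\end{enumerate}
\end{lem}

\begin{proof}
In a virtually free group, a two-ended subgroup has two-ended commensurator. So if $x$ is a vertex of the cylinder $v$, then $G_x\cap G_v$ is two-ended and commensurable to the stabilisers of the edges in $v$. This gives (1). Vertex stabilisers are finitely generated because $G$ and the edge stabilisers are, so (2) follows from (1) and the hypotheses.

The group $G_v$ is the commensurator of an infinite cyclic subgroup $\langle z\rangle$. If $z$ is loxodromic in the relatively hyperbolic group $G$, then $G_v$ is two-ended. Otherwise $G_v$ lies in a conjugate of a peripheral subgroup, by almost malnormality (see \cite{Osin} for both facts). Thus $G_v$ has a finite-index subgroup $\Z^n$. This subgroup acts on the cylinder with cyclic vertex stabilisers, and it either fixes a vertex or translates along a line. Hence $n\leq2$.
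\end{proof}

The JSJ tree of $G$ has an edge, since $G$ is not virtually free. If it has only one cylinder, then $G$ is virtually $\Z^2$, hence so is $G'$, and we are done. So assume that $V_0\neq\emptyset$. Then $G$ is not commensurable to a surface group, since in such a group the vertices of $V_0$ would be QH.

Fix orbit representatives for the vertices in the tree of cylinders of $H$. For a vertex $x$ with representative $x_0$, put $H(x)=\{h\in H\mid hx_0=x\}$. Then $H(x)\sim H_x$ and $hH(x)=H(hx)$, and a ball in $H$ meets $H(x)$ for only finitely many $x$. The following form of Papasoglu's theorem is \cite[Theorem 2.9]{Margolis}; see also \cite[Theorem 2.8]{CashenMartin}.

\begin{thm}[{Papasoglu \cite[Theorem 7.1]{Papasoglu}}]\label{thm:pap}
Let $\Phi:H\to K$ be a quasi-isometry of finitely presented one-ended groups, with $H$ not commensurable to a surface group. There is an isomorphism $\Phi_*$ of their trees of cylinders, preserving the three types of vertex (cylinder, QH and rigid), such that the Hausdorff distance between $\Phi(H(x))$ and $K(\Phi_*x)$ is bounded independently of the vertex $x$.
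\end{thm}

We apply this only to groups quasi-isometric to $G$. By Section \ref{sec:qi} we have $\Phi(H_x)\sim K_{\Phi_*x}$ for edges as well as vertices, and we write $\Phi_x:H_x\to K_{\Phi_*x}$ for the induced quasi-isometry. By Lemma \ref{lem:structure}, distinct vertices of $T$ have incommensurable stabilisers. So $\Phi_*$ is determined by the $\approx$-class of $\Phi$ and respects composition. In particular, the group $\scrG$ of $\approx$-classes of quasi-isometries of $G$ acts on $T$.

\begin{defn}[Marked groups]
A \emph{marked group} is a finitely generated group $H$ with a quasi-isometry $\psi_H:H\to G$. We identify its tree of cylinders with $T$ using $(\psi_H)_*$. Then $H$ acts on $T$ through the homomorphism $H\to\scrG$, $h\mapsto\psi_Hh\psi_H^{-1}$. If $H$ and $K$ are marked and $f\in\scrG$, we say that the quasi-isometry $\Phi=\psi_K^{-1}f\psi_H:H\to K$ \emph{represents} $f$.
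\end{defn}

By Theorem \ref{thm:pap} and Section \ref{sec:qi}, Lemma \ref{lem:structure} holds for every marked group. We regard $G$, $G'$ and their finite-index subgroups as marked, so passing to such subgroups changes neither $T$ nor $\scrG$.

\subsection{Rigid line patterns and omnipotence}

In the next theorem, the hypotheses make the line pattern of $\mathcal{H}$ rigid by \cite[Theorem 4.29]{Cashen}. The tree is then given by \cite[Theorem C]{HT}, which builds on \cite{CashenMacura}.

\begin{thm}[Cashen, Cashen--Macura, Hagen--Touikan]\label{thm:rigid}
Let $F$ be a free group of finite rank at least two, and let $\mathcal{H}$ be a union of finitely many conjugacy classes of maximal cyclic subgroups. Suppose that $F$ has no free or cyclic splitting relative to $\mathcal{H}$, and that $\mathcal{H}$ is not the set of boundary subgroups of a compact surface with fundamental group $F$. Then there is a quasi-isometry $\alpha$ from $F$ to a locally finite tree without leaves, with the following property. If a quasi-isometry $\Phi$ of $F$ permutes the $\sim$-classes of the members of $\mathcal{H}$, then $\alpha\Phi\alpha^{-1}$ is at bounded distance from an automorphism of the tree.
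\end{thm}

Non-trivial elements $w_1,\dots,w_r$ of a free group are \emph{independent} if $w_i$ and $w_j$ have no conjugate non-trivial powers for $i\neq j$.

\begin{thm}[{Omnipotence, Wise \cite[Theorem 3.5]{Wise}}]\label{thm:omni}
Let $w_1,\dots,w_r$ be independent in a finitely generated free group $F$, and let $\lambda_1,\dots,\lambda_r$ be positive rationals. For sufficiently divisible $k$, there is a finite quotient of $F$ in which each $w_i$ has order exactly $k\lambda_i$.
\end{thm}

\section{Removing torsion and prescribing cylinder groups}\label{sec:torsion}

\begin{defn}[Tidy groups]
A marked group $H$ is \emph{tidy} if $H_u$ is free for all $u\in V_0$, and for each $v\in V_1$ we have $H_v=\langle z_v\rangle\cong\Z$ or $H_v=\langle z_v,t_v\rangle\cong\Z^2$, with $H_e=\langle z_v\rangle$ for all $e\in\lk(v)$.
\end{defn}

In the first case $\lk(v)$ is finite and $H_v$ acts trivially on it. In the second case $\lk(v)$ is infinite, and $\langle t_v\rangle$ acts freely on it with finitely many orbits.

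For an abelian group $A$, let $A^k$ denote the subgroup of $k$th powers.

\begin{lem}\label{lem:tidy}
Let $H$ be a marked group. For one vertex $v$ in each $H$-orbit in $V_1$, choose a free abelian normal subgroup $A_v\trianglelefteq H_v$ of finite index. For sufficiently divisible $k$, there is a tidy normal subgroup $\hat H\trianglelefteq H$ of finite index with $\hat H_v=A_v^k$ for these $v$.
\end{lem}

\begin{proof}
We construct finite-index subgroups $N_x\trianglelefteq H_x$, for all vertices and edges $x$ of $T$, with $N_{hx}=hN_xh^{-1}$ and
\begin{equation}\label{eq:compatible}
N_x\cap H_e=N_e\qquad\text{for every vertex $x$ and every }e\in\lk(x).
\end{equation}

Define $A_v$ for all $v\in V_1$ by conjugation. The groups $A_v\cap H_e$, for $e\in\lk(v)$, are commensurable and infinite cyclic. So they lie in a single maximal cyclic subgroup $\langle a_v\rangle$ of $A_v$. There are finitely many orbits of edges, so they all contain $a_v^k$ when $k$ is sufficiently divisible. Put $N_v=A_v^k$, and $N_e=\langle a_v^k\rangle$ for $e\in\lk(v)$. Then \eqref{eq:compatible} holds at $v$.

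Now take one vertex $u$ from each orbit in $V_0$, and a free normal subgroup $F\trianglelefteq H_u$ of finite index. Let $e_1,\dots,e_r$ represent the $F$-orbits in $\lk(u)$, and write $F\cap H_{e_i}=\langle w_i\rangle$. The $w_i$ are independent by Lemma \ref{lem:structure}(1). For sufficiently divisible $k$ we have $N_{e_i}=\langle w_i^{k\lambda_i}\rangle$, where the positive rationals $\lambda_i$ do not depend on $k$. Omnipotence gives a finite-index subgroup $F_1\trianglelefteq F$ with $F_1\cap H_e=N_e$ for $e=e_1,\dots,e_r$, and hence for all $e\in\lk(u)$. Every $H_u$-conjugate of $F_1$ has the same property. Let $N_u$ be the intersection of these conjugates, and extend to the orbit of $u$ by conjugation.

By \eqref{eq:compatible}, the quotients $H_x/N_x$ form a graph of finite groups over $H\backslash T$. Its fundamental group $\bar H$ is virtually free \cite[II.2.6]{Serre}, and the quotient maps $H_x\to H_x/N_x$ extend to a homomorphism $H\to\bar H$. Let $\hat H$ be the preimage of a free normal subgroup of finite index in $\bar H$. Then $\hat H_x=N_x$ for all $x$. Each $N_u$ is free, and $a_v^k$ belongs to a basis of $A_v^k$, so $\hat H$ is tidy.
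\end{proof}

Subgroups $A_v$ exist by Lemma \ref{lem:structure}(3). We may therefore assume that $G$ and $G'$ are tidy.

\section{Leighton's theorem with evenly spread fins}\label{sec:leighton}

\subsection{Definitions}

\begin{defn}[Graphs with fins \cite{Woodhouse,SW}]
A \emph{graph with fins} $\bfX$ is the mapping cylinder of a combinatorial immersion from a disjoint union of circles and lines to a graph $X$. It is a square complex with a retraction $r:\bfX\to X$. The circles and lines at the free end of the mapping cylinder are its \emph{fins}. The \emph{length} of a fin is its number of edges. Each fin underlies two \emph{oriented fins}.
\end{defn}

This section uses only the following data, which Section \ref{sec:spaces} will supply. The space $\bfY$ is a forest with fins, in which distinct fins lie over distinct lines. The group $\scrG$ acts on $\bfY$ by automorphisms, and $G,G'\leqslant\scrG$ act freely and cocompactly. Put $\bfX=G\backslash\bfY$ and $\bfX'=G'\backslash\bfY$, and let $p:\bfY\to\bfX$ be the quotient map.

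The \emph{colour} of an oriented fin of $\bfY$ is its $\scrG$-orbit. Colours descend to $\bfX$ and $\bfX'$. We write $|c|$ for the number of oriented fins of colour $c$ in $\bfX$.

\begin{defn}[Charts]
Let $U\subseteq\bfX'$ be a contractible union of open cells, and let $s:U\to\bfY$ be a lift. A \emph{chart} on $U$ is a map $pfs:U\to\bfX$ with $f\in\scrG$. The set of charts is denoted $\Omega(U)$.
\end{defn}

The set $\Omega(U)$ does not depend on $s$, because $G'\leqslant\scrG$. It is finite, because charts are combinatorial maps and $\bfX$ and $\bfX'$ are finite.

\begin{lem}\label{lem:charts}
If $V\subseteq U$ are two such sets, then the restriction map $\Omega(U)\to\Omega(V)$ is onto, and all its fibres have the same size.
\end{lem}

\begin{proof}
Surjectivity is clear. Let $P\leqslant\scrG$ be the pointwise stabiliser of $s(V)$, and fix $f\in\scrG$. If $pf_1s$ agrees with $pfs$ on the connected set $V$, then $gf_1s$ agrees with $fs$ on $V$ for some $g\in G$, so $gf_1\in fP$. The fibre containing $pfs$ is therefore $\{pfas\mid a\in P\}$. For $a,b\in P$ the maps $fas$ and $fbs$ agree on $V$. By uniqueness of lifts, they give the same chart exactly when $as=bs$. So the fibre has size $|\{as\mid a\in P\}|$, which does not depend on $f$.
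\end{proof}

\subsection{The theorem}

Covering spaces below may be disconnected.

\begin{thm}\label{thm:leighton}
Suppose that oriented fins of the same colour in $\bfX\sqcup\bfX'$ have the same length. Then there are a finite graph with fins $\widehat\bfX$, coverings $q:\widehat\bfX\to\bfX$ and $q':\widehat\bfX\to\bfX'$, and positive integers $d$ and $M$, with the following properties.
\begin{enumerate}
\item The two images of an oriented fin of $\widehat\bfX$ have the same colour, and it covers each with degree $d$.
\item If $S$ and $S'$ are oriented fins of colour $c$ in $\bfX$ and $\bfX'$ respectively, then exactly $M/|c|$ oriented fins of $\widehat\bfX$ cover both.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Gluing charts.} After subdividing, assume that the graph $X'$ has no loops. For a vertex $x$ of $X'$, let $U_x$ be the preimage under $r$ of its open star. For an edge $\epsilon$, let $U_\epsilon$ be the preimage of its interior. Let $N$ be a common multiple of the numbers $|\Omega(U_x)|$. Take $N$ copies of each $U_x$ and give each copy a chart, using all charts on $U_x$ equally often.

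Let $\epsilon$ have endpoints $x$ and $y$. By Lemma \ref{lem:charts}, each chart on $U_\epsilon$ is induced by exactly $N/|\Omega(U_\epsilon)|$ copies of $U_x$, and by the same number of copies of $U_y$. Pair the copies of $U_x$ with those of $U_y$ so that paired charts agree on $U_\epsilon$, and glue each pair along $U_\epsilon$. Doing this for every edge gives an $N$-sheeted cover $q':\widehat\bfX\to\bfX'$. The charts combine to a local homeomorphism $q$ from $\widehat\bfX$ onto $\bfX$, which is a covering by compactness.

\medskip
\emph{Counting edges in fins.} Let $S'$ be an oriented fin of $\bfX'$ of colour $c$, and let $E$ be an open edge of $S'$, directed along $S'$. Let $\mathcal{O}$ be the $\scrG$-orbit of a lift of $E$ to $\bfY$. Charts on $E$ correspond to the directed edges in $p(\mathcal{O})$, and each of these belongs to an oriented fin of colour $c$.

Any two oriented fins $S_1,S_2$ of colour $c$ in $\bfX$ contain equally many of these edges. Indeed, they have the same length $\ell$, and they have lifts $L$ and $fL$ with $f\in\scrG$. If $I\subset L$ is a segment of length $\ell$, then the edges of $I$ and $fI$ project bijectively to those of $S_1$ and $S_2$. The assertion follows because $\mathcal{O}$ is $\scrG$-invariant.

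By Lemma \ref{lem:charts}, every chart on $E$ occurs equally often among the lifts of $E$ to $\widehat\bfX$. Hence:
\begin{itemize}
\item[$(*)$] for each oriented fin $S$ of colour $c$ in $\bfX$, a proportion $1/|c|$ of the lifts of $E$ are sent by $q$ to directed edges of $S$.
\end{itemize}

\emph{Unwrapping fins.} In each component of $\widehat\bfX$ the fins represent independent elements of the fundamental group, since distinct fins of $\bfY$ lie over distinct lines. Let $d_i$ be the degree of $q'$ on the $i$th fin. For sufficiently divisible $d$, omnipotence gives a finite regular cover of each component in which every fin over the $i$th has degree $d/d_i$ over it. Take enough copies of these covers to obtain a cover of $\widehat\bfX$ of constant degree, and replace $\widehat\bfX$ by it. This preserves $(*)$.

Now $q'$ has degree $d$ on every fin. So does $q$, because the two images of an oriented fin have the same colour and hence the same length. This is (1). Put $M=\deg(q')/d$. There are $M$ oriented fins over $S'$, each containing $d$ lifts of $E$, so $(*)$ gives (2).
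\end{proof}

\section{Building homogeneous graphs of spaces}\label{sec:spaces}

Throughout this section $H$ and $K$ denote tidy marked groups, possibly equal, and $\Phi:H\to K$ represents an element $f\in\scrG$.

\subsection{A forest with fins}

\begin{lem}\label{lem:forest}
There are locally finite trees $Y_u$ for $u\in V_0$, distinct lines $L_e\subset Y_u$ for $e\in\lk(u)$, and an action of $\scrG$ on $Y=\bigsqcup Y_u$ with $fY_u=Y_{fu}$ and $fL_e=L_{fe}$, such that the following hold for all $H$, $K$ and $f$.
\begin{enumerate}
\item $H$ acts freely and cocompactly on $Y$, and $L_e$ is the axis of $H_e$.
\item For $y\in Y_u$, the distance $\dist(fhy,\Phi_u(h)fy)$ is bounded as $h$ ranges over $H_u$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f_u:G_u\to G_{fu}$ for the quasi-isometry induced by $f$. It respects the $\sim$-classes of the incident edge groups. These groups are maximal cyclic in $G_u$, since an element of $G_u$ that centralises $G_e$ fixes $e$ by Lemma \ref{lem:structure}(1). As $u$ is rigid, Theorem \ref{thm:rigid} applies to them.

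For one vertex $u_0$ in each $\scrG$-orbit in $V_0$, let $\alpha_{u_0}:G_{u_0}\to Y_{u_0}$ be given by that theorem. For every other $u$ in the orbit, choose $f$ with $fu=u_0$, let $Y_u$ be a copy of $Y_{u_0}$, and put $\alpha_u=\alpha_{u_0}f_u$. Then for all $f$ and $u$, the map $\alpha_{fu}f_u\alpha_u^{-1}$ is at bounded distance from an isomorphism $Y_u\to Y_{fu}$. This isomorphism is unique, as the trees have no leaves and are not lines, so we obtain an action of $\scrG$. Let $L_e$ be the line with $L_e\sim\alpha_u(G_e)$. Then $fL_e=L_{fe}$, and the lines are distinct by Lemma \ref{lem:structure}(1).

The markings identify $H_u$ with $G_u$ up to quasi-isometry. Composing with $\alpha_u$ gives quasi-isometries $\alpha^H_u:H_u\to Y_u$ with
\begin{equation}\label{eq:natural}
f\circ\alpha^H_u\approx\alpha^K_{fu}\circ\Phi_u .
\end{equation}
Take $K=H$, and let $\Phi$ be left multiplication by $h\in H_u$. We find that $x\mapsto h\alpha^H_u(x)$ and $x\mapsto\alpha^H_u(hx)$ agree on the ends of $H_u$. Their quasi-isometry constants do not depend on $h$. By the Morse lemma, both send $1$ uniformly close to the centre of the tripod spanned by the images of three fixed ends. So $\alpha_u^H$ is at bounded distance from an orbit map.

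Thus $H_u$ acts properly and cocompactly on $Y_u$, and freely because it is torsion-free. Since $H_e$ preserves $L_e$, this proves (1). Replacing $\alpha^H_u$ and $\alpha^K_{fu}$ by orbit maps in \eqref{eq:natural} gives (2).
\end{proof}

Let $\bfY$ be the mapping cylinder of $\bigsqcup_eL_e\to Y$. We are now in the setting of Section \ref{sec:leighton}. We identify each line $L_e$ with its fin, so oriented lines have colours.

\subsection{Stretch ratios and colour ratios}

If $z$ translates along an oriented line $L$, let $\tau(z,L)$ be its signed translation length.

\begin{lem}\label{lem:stretch}
Let $z\in H$ and $z'\in K$ generate the edge groups at $v\in V_1$ and at $fv$ respectively. Then the ratio $\tau(z,L)/\tau(z',fL)$ is the same for all oriented lines $L=L_e$ with $e\in\lk(v)$.
\end{lem}

\begin{proof}
Since $\Phi(\langle z\rangle)\sim\langle z'\rangle$, there are integers $m(n)$ with $\dist(\Phi(z^n),(z')^{m(n)})$ bounded. Let $y\in L$. By Lemma \ref{lem:forest}(2), the points $fz^ny$ and $(z')^{m(n)}fy$ of $fL$ stay a bounded distance apart. That is,
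\[
n\,\tau(z,L)=m(n)\,\tau(z',fL)+O(1).
\]
The ratio therefore equals $\lim m(n)/n$, which does not involve $L$.
\end{proof}

Choose a generator of the edge group of $H$ at $v\in V_1$, and orient each line $L_e$, for $e\in\lk(v)$, in the direction in which this generator translates. We call the resulting set of oriented lines a \emph{bundle} at $v$. Every oriented line lies in exactly one bundle. By Lemma \ref{lem:stretch}, the bundles do not depend on $H$ (take $f=1$), and $\scrG$ permutes them. The abelian group $H_v$ preserves each of the two bundles at $v$.

\begin{lem}\label{lem:frequency}
If $B$ is a bundle at $v$, then each colour occurs in the same proportion in the finite sets $H_v\backslash B$ and $K_{fv}\backslash fB$.
\end{lem}

\begin{proof}
The bijection $f:B\to fB$ preserves colours. If $B$ is finite, then $H_v$ and $K_{fv}$ act trivially and we are done. Otherwise, index $B$ by $\Z$ so that $H_v$ acts by translations, and do the same for $fB$ and $K_{fv}$. This gives two periodic colourings of $\Z$, and $f$ becomes a colour-preserving bijection $\phi:\Z\to\Z$.

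We claim that $\phi$ is Lipschitz. Let $u_i$ be the neighbour of $v$ corresponding to the $i$th line of $B$. The distances $\dist(H(u_i),H(u_{i+1}))$ are periodic in $i$, hence bounded. By Theorem \ref{thm:pap}, so are the distances $\dist(K(fu_i),K(fu_{i+1}))$. A ball in $K$ meets only finitely many of the sets $K(x)$, so the pairs $(fu_i,fu_{i+1})$ lie in finitely many $K$-orbits. An element of $K$ taking one of these pairs to another fixes their midpoint $fv$, so it translates the indices. Thus $\phi(i+1)-\phi(i)$ takes finitely many values, proving the claim.

It follows that $\phi^{-1}\{1,\dots,n\}$ is a union of boundedly many maximal intervals, because $\phi$ sends their endpoints to within bounded distance of $1$ or $n$. Let $\rho$ and $\rho'$ be the two proportions of a given colour. Counting that colour in $\phi^{-1}\{1,\dots,n\}$ and in $\{1,\dots,n\}$ gives $\rho n=\rho'n+O(1)$. Hence $\rho=\rho'$.
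\end{proof}

\begin{remk}
The last step needs $\lk(v)$ to be coarsely a line. It is not available for cylinder groups $\Z\times\mathbb{F}_n$ with $n\geq2$, and in that case rigidity can fail \cite[Section 7]{SW}.
\end{remk}

\subsection{The graphs of spaces}

The components of $\bfX=G\backslash\bfY$ correspond to the orbits in $V_0$, and have fundamental groups $G_u$. Its fins are the circles $G_e\backslash L_e$, one for each edge of $G\backslash T$. For each orbit of vertices $v\in V_1$ take a \emph{hub}, namely a circle $S^1$ or torus $S^1\times S^1$ with fundamental group $G_v$. We arrange that its \emph{core}, $S^1$ or $S^1\times\{1\}$, represents $z_v$. Glue each fin at $v$ to the core by a homeomorphism that respects $z_v$. The result is a graph of spaces $\calX$ realising the splitting of $G$ given by $T$, so $\pi_1\calX\cong G$. Build $\calX'$ from $G'$ in the same way.

An \emph{oriented hub} $C$ is a hub with an orientation of its core. This orients the attached fins, and we write $\lk(C)$ for the resulting set of oriented fins. Thus $\lk(C)$ is the quotient of a bundle at some $v$ by $G_v$ or $G'_v$. Each oriented fin lies in exactly one set $\lk(C)$.

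\begin{prop}\label{prop:homogeneous}
After replacing $G$ and $G'$ by tidy subgroups of finite index, the following hold in $\calX\sqcup\calX'$.
\begin{enumerate}
\item Oriented fins of the same colour have the same length.
\item If $\lk(C_1)$ and $\lk(C_2)$ share a colour, then they contain equally many fins of each colour, and $C_1$ and $C_2$ are both circles or both tori.
\end{enumerate}
\end{prop}

\begin{proof}
For each hub of $\calX\sqcup\calX'$, with corresponding vertex $v$, let $\ell$ be the least length of an attached fin and let $n$ be the number of attached fins. Let $D$ be a common multiple of all these numbers. Put
\[
A_v=\langle z_v^{D/\ell}\rangle\quad\text{for a circle},\qquad
A_v=\langle z_v^{D/\ell},\,t_v^{D/n}\rangle\quad\text{for a torus},
\]
and apply Lemma \ref{lem:tidy} to $G$ and to $G'$ with the same $k$. In the new spaces the shortest fin at every hub has length $kD$, and every torus has exactly $kD$ attached fins.

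Take two oriented fins of the same colour, belonging to the spaces of $H,K\in\{G,G'\}$. They have lifts $L$ and $fL$ with $f\in\scrG$. Let $B$ be the bundle containing $L$, at the vertex $v$ say, and let $z\in H$ and $z'\in K$ be the generators defining $B$ and $fB$. The positive functions $\tau(z,\cdot)$ and $\tau(z',f\,\cdot)$ on $B$ give the lengths of the corresponding fins. They are proportional by Lemma \ref{lem:stretch}, and both have minimum $kD$. So they are equal, which proves (1).

If $B$ is finite, then both hubs are circles with $|B|$ fins. Otherwise both are tori with $kD$ fins. In either case $H_v\backslash B$ and $K_{fv}\backslash fB$ have the same size, so Lemma \ref{lem:frequency} gives (2).
\end{proof}

\section{A common finite cover}\label{sec:cover}

We use K\H{o}nig's theorem \cite{Konig}: the edge set of a finite regular bipartite multigraph can be partitioned into perfect matchings.

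\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\calX$ and $\calX'$ be as in Proposition \ref{prop:homogeneous}. By part (1) of that proposition, Theorem \ref{thm:leighton} applies and gives $\widehat\bfX$, $q$, $q'$, $d$ and $M$. Fix one orientation of each hub of $\calX'$. This orients every fin of $\bfX'$, and hence every fin of $\widehat\bfX$.

Let $C'$ be a hub of $\calX'$ with its fixed orientation, and let $C$ be an oriented hub of $\calX$ whose link shares a colour with $\lk(C')$. Define a bipartite multigraph $\Theta(C,C')$ with vertex set $\lk(C)\sqcup\lk(C')$. Its edges are the fins $\hat S$ of $\widehat\bfX$ with $q(\hat S)\in\lk(C)$ and $q'(\hat S)\in\lk(C')$, and $\hat S$ joins these two vertices. Every fin of $\widehat\bfX$ is an edge of exactly one of these graphs.

\emph{The graph $\Theta(C,C')$ is regular.} Let $m$ be the number of choices of $C$ for the given $C'$. Suppose the colour $c$ occurs $n_c>0$ times in $\lk(C')$. By Proposition \ref{prop:homogeneous}(2), it occurs $n_c$ times at each of these $m$ oriented hubs of $\calX$. It occurs at no others, so $|c|=mn_c$. A vertex of colour $c$ is joined by $M/|c|$ edges to each of the $n_c$ vertices of colour $c$ on the other side, and to nothing else. Its degree is therefore
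\[
n_c\cdot\frac{M}{mn_c}=\frac Mm,
\]
which does not depend on $c$.

Partition the edges of each $\Theta(C,C')$ into perfect matchings. For each matching take a new hub $\hat C$ of the same kind as $C$ and $C'$. Map it to both by $\zeta\mapsto\zeta^d$ or $(\zeta,\eta)\mapsto(\zeta^d,\eta)$, in coordinates that respect the orientations of the cores. Let $\hat S$ be a fin in the matching. Through $q$ it covers the core of $C$, preserving orientation and with degree $d$. This covering lifts to an orientation-preserving homeomorphism $\beta_{\hat S}$ from $\hat S$ to the core of $\hat C$. In the same way, $q'$ gives an orientation-preserving homeomorphism $\beta'_{\hat S}$ between the same two circles.

Attach $\widehat\bfX$ to the new hubs by the maps $\beta_{\hat S}$, and call the result $\widehat\calX$. The matchings are perfect, so the fins at each $\hat C$ map bijectively to the fins at $C$. Hence the natural map $\widehat\calX\to\calX$ is a local homeomorphism of compact spaces, and so a finite covering. Attaching by the maps $\beta'_{\hat S}$ instead gives a finite covering $\widehat\calX'\to\calX'$.

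Orientation-preserving homeomorphisms between two circles are homotopic. So $\widehat\calX$ and $\widehat\calX'$ are built from the same pieces by homotopic attaching maps, and are homotopy equivalent. The fundamental group of any component therefore embeds with finite index in both $G$ and $G'$.
\end{proof}

\end{document}
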